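\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Id}{\mathbf{I}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the selection theorem for Riesz sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bownik and Londner proved that if a Bessel sequence with bound $1$ and squared norms at least $\varepsilon$ is divided into blocks of size at least $C/\varepsilon$, then a Riesz sequence can be formed by taking one vector from each block. Blocks of size two suffice when $\varepsilon>3/4$. We prove both statements, with $C=2$, by one short argument on sums of principal minors. No form of the solution to the Kadison--Singer problem is assumed.
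\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\{u_i\}_{i\in I}$ is a countable system of vectors in a Hilbert space $\HH$.

\begin{defn}
Consider the inequalities
\begin{equation}\label{riesz}
\alpha\sum_{i\in I}|x_i|^2\le\Big\|\sum_{i\in I}x_iu_i\Big\|^2\le\beta\sum_{i\in I}|x_i|^2
\end{equation}
for all finitely supported scalar sequences $\{x_i\}_{i\in I}$. The system is a \emph{Bessel sequence with bound $\beta$} if the second one holds or, equivalently, if $\sum_i|\langle f,u_i\rangle|^2\le\beta\|f\|^2$ for all $f\in\HH$. It is a \emph{Riesz sequence with lower bound $\alpha>0$} if both hold for some finite $\beta$.
\end{defn}

\begin{defn}
A \emph{selector} of a collection $\{J_k\}_k$ of disjoint nonempty sets is a subset of $\bigcup_kJ_k$ that has exactly one element in each $J_k$. We call the sets $J_k$ \emph{blocks}.
\end{defn}

The motivating example is the system $E(\Lambda)=\{e^{i\lambda x}\}_{\lambda\in\Lambda}$ in $L^2(\cS)$, where $\Lambda\subset\ZZ$ and $\cS\subset\TT=\RR/2\pi\ZZ$ has measure $|\cS|>0$. By a theorem of Landau \cite{La}, it can be a Riesz sequence only if the upper density of $\Lambda$ is at most $|\cS|/2\pi$. Bourgain and Tzafriri \cite{BT} showed that density proportional to $|\cS|$ is always attainable. A further requirement is that $\Lambda$ be \emph{syndetic}, that is, have bounded gaps. Lawton \cite{Law} and Paulsen \cite{Pa} proved that the existence of such $\Lambda$ is equivalent to the Feichtinger conjecture for exponentials. That conjecture was settled when Marcus, Spielman and Srivastava \cite{MSS} solved the Kadison--Singer problem. Gaps of the optimal order $1/|\cS|$ were then obtained by Bownik and Londner from their main result, which reads as follows.

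\begin{thm}[{\cite[Theorem 2.1]{BL}}]\label{BL}
For some absolute constant $C$ the following is true. Let $\{u_i\}_{i\in I}$ be a Bessel sequence with bound $1$ such that $\|u_i\|^2\ge\eps>0$ for all $i$. Then every collection of disjoint subsets of $I$, each with at least $r=\lceil C/\eps\rceil$ elements, has a selector $J$ for which $\{u_i\}_{i\in J}$ is a Riesz sequence. When $\eps>3/4$, one can take $r=2$.
\end{thm}

The proof in \cite{BL} quotes two theorems on random vectors: the main theorem of \cite{MSS}, and its refinement for two-valued vectors by Bownik, Casazza, Marcus and Speegle \cite{BCMS}. The first is used to select a subsystem with a small Bessel bound. This subsystem is completed to a Parseval frame by the Schur--Horn theorem, and the second theorem is then applied to its Naimark complement.

Several other approaches to results of this kind are known. The closest to ours is that of Leake and Ravichandran \cite{LR}, who applied interlacing families and the multivariate barrier method of \cite{MSS} to principal submatrices. Their estimates imply the following statement about partitions.

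\begin{thm}[\cite{LR}]\label{LR}
Let $r\ge2$ and $0<\alpha<(1-1/r)^2$. If a positive semidefinite contraction has diagonal entries at most $\alpha$, then its index set can be partitioned into $r$ sets whose principal submatrices have norm at most $c(r,\alpha)<1$.
\end{thm}

More recently, Chen and Liu \cite{CL} obtained lower Riesz bounds for selectors directly, by a barrier argument for a reciprocal transform of the mixed characteristic polynomial. For blocks of $r$ linearly independent vectors of squared norm $\eps$, their hypotheses require $r$ of order $\eps^{-2}$. There are also algorithmic solutions of the Kadison--Singer problem that avoid polynomials, see \cite{EJ,Ka}. They rest on a second order analysis of a potential defined by an optimization problem, and their constants are too large to give the threshold $3/4$.

\section{Results}\label{S2}

We give a self-contained proof of Theorem \ref{BL} in the following explicit form.

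\begin{thm}\label{A}
Let $r\ge2$ be an integer, and let $\eps$ satisfy
\[
\delta:=\eps-\frac{2r-1}{r^2}>0.
\]
Let $\{u_i\}_{i\in I}$ be a Bessel sequence with bound $1$ such that $\|u_i\|^2\ge\eps$ for all $i$. Then every collection $\{J_k\}_k$ of disjoint subsets of $I$ with $\#J_k\ge r$ has a selector $J$ for which $\{u_i\}_{i\in J}$ is a Riesz sequence with lower bound $\delta^2$.
\end{thm}

This contains both parts of Theorem \ref{BL}. The Bessel bound forces $\eps\le1$, so $r=\lceil2/\eps\rceil$ satisfies $r\ge2$ and $\delta>0$. For $r=2$ the condition $\delta>0$ is exactly $\eps>3/4$. Thus $C=2$ is admissible, whereas the argument in \cite{BL} gives a constant above $162$.

The vectors $(2\pi)^{-1/2}e^{inx}\in L^2(\cS)$, $n\in\ZZ$, satisfy the hypotheses with $\eps=|\cS|/2\pi$. Dividing $\ZZ$ into intervals of length $r$, as in \cite{BL}, gives the following.

\begin{cor}
If $\cS\subset\TT$ has positive measure, then $E(\Lambda)$ is a Riesz sequence in $L^2(\cS)$ for some syndetic set $\Lambda\subset\ZZ$ with gaps at most $2\lceil4\pi/|\cS|\rceil-1$. If $|\cS|/2\pi>3/4$, the gaps can be taken to be at most $3$.
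\end{cor}

Theorem \ref{A} comes from a statement about matrices, applied to a shifted and rescaled Gram matrix. We write $X_S$ for the principal submatrix of $X$ with rows and columns in $S$, and $\Id$ for the identity. The notation $X>Y$ means that $X-Y$ is positive definite.

\begin{thm}\label{B}
Let $V$ be the union of disjoint sets $J_1,\ldots,J_n$, each of size $r\ge2$. Let $A$ be a positive definite matrix indexed by $V$ such that
\begin{equation}\label{hyp}
(A^{-1})_{jj}\le\theta:=\Big(1-\frac1r\Big)^2\qquad\forall j\in V.
\end{equation}
Then $A_J>\Id$ for some selector $J$ of $J_1,\ldots,J_n$.
\end{thm}

To prove it we pass from $\det A$ to the sum $\sum_J\det(A_J-\Id)$ over all selectors, one block at a time, and show that positivity is kept. Each step concerns a polynomial of degree $r$ in one variable. The only estimate needed is the Cauchy--Schwarz inequality for all but one of its zeros. In this way the two theorems on random vectors, the two rounds of selection, and the theorems of Schur--Horn and Naimark all drop out, and the case $r=2$ needs no separate treatment. We also do not need mixed characteristic polynomials, the theory of stability preserving operators, or the convexity of multivariate barrier functions. Apart from linear algebra and compactness, we use only Hurwitz's theorem on limits of zero-free analytic functions.

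\begin{rem*}
Several ideas are borrowed. Summing characteristic polynomials over all choices, and then fixing the choices one by one, is the method of \cite{MSS}. Lemma \ref{select} is a form of their interlacing argument, and the ratios compared in Lemma \ref{key} correspond to values of their barrier functions at a single point. The use of principal submatrices and the number $(1-1/r)^2$ appear in \cite{LR}, and the gain from a bound on the degree goes back to \cite{BCMS}. Lemmas \ref{half} and \ref{pick} are instances of known facts on stable polynomials, compare \cite{BB,LR} and Tao's exposition \cite{Ta}. We prove them directly, by an induction in the manner of Heilmann and Lieb \cite{HL}. The simplification lies in the formulation of Theorem \ref{B} and in the proof of Lemma \ref{key}.
\end{rem*}

\section{Proof of the selection theorem}\label{S3}

All matrices are indexed by a finite set $V$. For $S\subset V$ let $P_S$ be the coordinate projection onto $S$, and let $\det X_\emptyset=1$. For a collection $\BB$ of disjoint nonempty subsets of $V$, define
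\[
D_\BB(X)=\sum_{J\text{ a selector of }\BB}\det X_J.
\]
The only selector of the empty collection is $\emptyset$. If $j$ lies in no block of $\BB$, then $\BB+j$ denotes $\BB$ with the block $\{j\}$ added. For a nonempty set $B$ disjoint from all blocks of $\BB$, and for a scalar $w$, we have
\begin{align}
D_{\BB\cup\{B\}}(X)&=\sum_{j\in B}D_{\BB+j}(X),\label{sum}\\
D_{\BB+j}(X+wP_{\{j\}})&=D_{\BB+j}(X)+wD_\BB(X).\label{lin}
\end{align}
The first identity is immediate, and the second is the linearity of a determinant in row $j$. We write $\im X=(X-X^*)/2i$.

\begin{lem}\label{half}
If $\im X>0$, then for all $\BB$ and $j$ as above,
\[
D_\BB(X)\ne0\qquad\text{and}\qquad\im\frac{D_{\BB+j}(X)}{D_\BB(X)}>0.
\]
\end{lem}

\begin{proof}
We use induction on the number $p$ of blocks of $\BB$ with more than one element. For $p=0$ the first assertion says that a principal submatrix of $X$ is invertible. This holds because $\im\langle Xv,v\rangle>0$ for $v\ne0$.

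Assume the first assertion for a given $p$ and all $X$. It applies to both $\BB$ and $\BB+j$, so the expression \eqref{lin} does not vanish when $\im w\ge0$. Its zero $w=-D_{\BB+j}(X)/D_\BB(X)$ therefore has negative imaginary part, which is the second assertion for $p$. By \eqref{sum}, the ratio $D_{\BB\cup\{B\}}(X)/D_\BB(X)$ then has positive imaginary part. This gives the first assertion for $p+1$.
\end{proof}

We shall use only the following consequence in one variable.

\begin{lem}\label{pick}
Let $X$ be Hermitian, let $T\subset V$, and put
\[
F(t)=D_\BB(X+tP_T),\qquad G(t)=D_{\BB+j}(X+tP_T).
\]
If $F\not\equiv0$, then its zeros $-a_1,\ldots,-a_d$, listed with multiplicity, are real, and
\begin{equation}\label{frac}
\frac{G(t)}{F(t)}=\kappa t+\gamma-\sum_{\ell=1}^d\frac{b_\ell}{t+a_\ell}\qquad\text{with }\gamma\in\RR\text{ and }\kappa,b_1,\ldots,b_d\ge0.
\end{equation}
In particular, $G/F$ is nondecreasing on every real interval that contains no zero of $F$.
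\end{lem}

\begin{proof}
Apply Lemma \ref{half} to $X+tP_T+i\eta\Id$, where $\im t>0$, and let $\eta\downarrow0$. By Hurwitz's theorem $F$ has no zeros in the upper half-plane, and in the limit $\im(G/F)\ge0$ there. Both polynomials have real coefficients, so the zeros of $F$ are real.

Suppose that $G/F\sim c(t+a)^{-q}$ at a pole $-a$, where $c\ne0$ is real. Letting $t\to-a$ along a ray of argument $\varphi$ gives $c\sin q\varphi\le0$ for all $\varphi\in(0,\pi)$. Hence $q=1$ and $c<0$. Likewise, if $G/F\sim ct^q$ at infinity with $q\ge1$, then $c\sin q\varphi\ge0$ on $(0,\pi)$, so $q=1$ and $c>0$. Thus the partial fraction expansion of $G/F$ has the form \eqref{frac}.
\end{proof}

The monotonicity allows us to pass from a sum over selectors to a single selector.

\begin{lem}\label{select}
Let $X$ be Hermitian. If $D_\BB(X+t\Id)>0$ for all $t\ge0$, then $X_J>0$ for some selector $J$ of $\BB$.
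\end{lem}

\begin{proof}
Fix a block $B\in\BB$, let $\BB'=\BB\setminus\{B\}$, and put
\[
F(t)=D_{\BB'}(X+t\Id),\qquad G_j(t)=D_{\BB'+j}(X+t\Id),\quad j\in B.
\]
The leading coefficient of $F$ is positive, and $\sum_jG_j>0$ on $[0,\infty)$ by \eqref{sum}. If $F$ had a zero in $[0,\infty)$, then $\sum_jG_j/F$ would tend to $+\infty$ as $t$ decreases to the largest one. This is impossible for a function that is nondecreasing to the right of that zero. So $F>0$ on $[0,\infty)$, and each $G_j/F$ is nondecreasing there. Choosing $j$ with $G_j(0)>0$, we get $G_j>0$ on $[0,\infty)$.

Thus the hypothesis survives when $B$ is replaced by $\{j\}$. Doing this for each block in turn, we reach a selector $J$ with $\det(X_J+t\Id)>0$ for all $t\ge0$. All eigenvalues of $X_J$ are then positive.
\end{proof}

We come to the main step. Let $A$ and $J_1,\ldots,J_n$ be as in Theorem \ref{B}. For $0\le m\le n$ let $V_m=J_{m+1}\cup\dots\cup J_n$, and for $S\subset V_m$ define
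\[
Z_m(S)=\sum_{J\text{ a selector of }J_1,\ldots,J_m}\det(A-P_J)_{J\cup S}.
\]
We abbreviate $S\cup\{j\}$ to $S+j$. Then $Z_0(S)=\det A_S$, and \eqref{sum} and \eqref{lin} give
\begin{equation}\label{rec}
Z_m(S)=\sum_{i\in J_m}Z_{m-1}(S+i)-rZ_{m-1}(S),\qquad m\ge1.
\end{equation}

\begin{lem}\label{key}
For all $0\le m\le n$ and $S\subset V_m$ we have $Z_m(S)>0$, and
\[
\frac{Z_m(S+j)}{Z_m(S)}\ge\frac1\theta\qquad\forall j\in V_m\setminus S.
\]
\end{lem}

\begin{proof}
Let $m=0$. The minors $\det A_S$ are positive. By the Schur complement formula, $\det A_{S+j}/\det A_S$ is the minimum of $\langle Ax,x\rangle$ over vectors $x$ supported in $S+j$ with $x_j=1$. It is therefore smallest when $S+j=V$, and then it equals $1/(A^{-1})_{jj}\ge1/\theta$.

Let $m\ge1$ and assume the lemma for $m-1$. For $S\subset V_m$ put
\[
F_S(t)=\sum_{R\subset J_m}Z_{m-1}(S\cup R)\,t^{r-\#R}.
\]
For a polynomial $f=\sum_kf_kt^k$ let $L(f)=f_{r-1}-rf_r$. Then \eqref{rec} says that $Z_m(S)=L(F_S)$.

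By repeated use of \eqref{lin} we have $F_S(t)=D_\BB(X+tP_{J_m})$, where $X=A-P_{J_1\cup\dots\cup J_{m-1}}$ and $\BB$ consists of $J_1,\ldots,J_{m-1}$ and the one-point subsets of $S\cup J_m$. So $F_S$ has real zeros by Lemma \ref{pick}. Its coefficients are positive by the induction hypothesis, and hence
\[
F_S(t)=c\prod_{\ell=1}^r(t+a_\ell)\qquad\text{with }c,a_1,\ldots,a_r>0.
\]
The induction hypothesis also gives
\[
\sum_{\ell=1}^r\frac1{a_\ell}=\frac{F_S'(0)}{F_S(0)}=\sum_{i\in J_m}\frac{Z_{m-1}\big((S\cup J_m)\setminus\{i\}\big)}{Z_{m-1}(S\cup J_m)}\le r\theta=\frac{(r-1)^2}r.
\]
By the Cauchy--Schwarz inequality, $\big(\sum_{k\ne\ell}a_k\big)\big(\sum_{k\ne\ell}1/a_k\big)\ge(r-1)^2$. Therefore $\sum_{k\ne\ell}a_k\ge r$ for each $\ell$, that is,
\begin{equation}\label{sigma}
\sigma:=a_1+\dots+a_r-r\ge a_\ell,\qquad\ell=1,\ldots,r.
\end{equation}
In particular $Z_m(S)=L(F_S)=c\sigma>0$.

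Now let $j\in V_m\setminus S$. The polynomial $F_{S+j}(t)=D_{\BB+j}(X+tP_{J_m})$ also has degree $r$, so \eqref{frac} holds with $\kappa=0$:
\[
F_{S+j}(t)=\gamma F_S(t)-\sum_{\ell=1}^rb_\ell\,\frac{F_S(t)}{t+a_\ell},\qquad b_\ell\ge0.
\]
Each $F_S(t)/(t+a_\ell)$ is a polynomial with leading term $ct^{r-1}$, on which $L$ takes the value $c$. Applying $L$, dividing by $c\sigma$, and using \eqref{sigma}, we obtain
\[
\frac{Z_m(S+j)}{Z_m(S)}=\gamma-\sum_{\ell=1}^r\frac{b_\ell}\sigma\ge\gamma-\sum_{\ell=1}^r\frac{b_\ell}{a_\ell}=\frac{F_{S+j}(0)}{F_S(0)}=\frac{Z_{m-1}\big((S\cup J_m)+j\big)}{Z_{m-1}(S\cup J_m)}.
\]
The last ratio is at least $1/\theta$ by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $t\ge0$ the matrix $A+t\Id$ also satisfies \eqref{hyp}, since $(A+t\Id)^{-1}\le A^{-1}$. Lemma \ref{key} for this matrix, with $m=n$ and $S=\emptyset$, shows that
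\[
D_{\{J_1,\ldots,J_n\}}(A-\Id+t\Id)>0.
\]
Now apply Lemma \ref{select} with $X=A-\Id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
After shrinking the blocks we may assume that $\#J_k=r$ for all $k$. Suppose first that there are finitely many blocks, with union $V$. Let $\Gamma$ be the Gram matrix of $\{u_i\}_{i\in V}$, so that $\langle\Gamma x,x\rangle=\|\sum_ix_iu_i\|^2$. Then $0\le\Gamma\le\Id$ and $\Gamma_{jj}\ge\eps$. Put
\[
A=\frac{\Gamma+\delta\Id}{\delta(1+\delta)}.
\]
For $s\in[0,1]$ we have $(s+\delta)(1+\delta-s)=\delta(1+\delta)+s(1-s)\ge\delta(1+\delta)$. Hence $A^{-1}\le(1+\delta)\Id-\Gamma$, and
\[
(A^{-1})_{jj}\le1+\delta-\eps=\theta\qquad\forall j\in V.
\]
Theorem \ref{B} gives a selector $J$ with $A_J>\Id$, that is, $\Gamma_J>\delta^2\Id$. So \eqref{riesz} holds for $\{u_i\}_{i\in J}$ with $\alpha=\delta^2$ and $\beta=1$.

If there are infinitely many blocks $J_1,J_2,\ldots$, identify selectors with points of the compact space $\prod_kJ_k$. Let $K_n$ be the set of selectors whose first $n$ vectors satisfy \eqref{riesz} with these constants. The sets $K_n$ are closed and decreasing, and they are nonempty by the finite case. Any point of $\bigcap_nK_n$ is the required selector.
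\end{proof}

\begin{rem*}
The proof in \cite{BL} gives a lower Riesz bound proportional to $\eps$, although this is not part of Theorem \ref{BL}. Such a bound follows here from another choice of $A$. Let $r\ge8/\eps$ and $A=(\Gamma+\Id)/(1+\eps/4)$. Since $1/(1+s)\le1-s/2$ on $[0,1]$,
\[
(A^{-1})_{jj}\le(1+\eps/4)(1-\eps/2)\le1-\eps/4\le1-2/r\le\theta.
\]
The same proof then yields a selector with lower Riesz bound $\eps/4$.
\end{rem*}

\begin{rem*}
The argument also proves the Feichtinger conjecture. Place a copy of $\{u_i\}_{i\in I}$ in each summand of the orthogonal sum of $r$ copies of $\HH$, and let the $r$ copies of each vector form a block. A selector given by Theorem \ref{A} partitions $\{u_i\}_{i\in I}$ into at most $r=\lceil2/\eps\rceil$ Riesz sequences. This agrees with what Theorem \ref{LR} gives for $\Id-\Gamma$.
\end{rem*}

\end{document}
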